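\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Kh}{\mathsf{Kh}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sys}{\mathcal{L}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\ults}{\ensuremath{\mathrm{LTS}^{\mathrm{U}}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\ax}[1]{\textsf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{One Lemma for the Completeness and Complexity of\\
Uncertainty-Based Knowing How Logic}
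\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of strong completeness and \NP-completeness for the
multi-agent \emph{knowing how} logic of Areces, Fervari, Saravia and
Vel\'azquez-Quesada. Both follow from one elementary lemma, which says
which assignments of sets to formulas are the truth sets of a model. We
also show that a formula stated as a theorem in the original completeness
proof must be added as an axiom when there are two or more agents.
\end{abstract}

%----------------------------------------------------------------------
\section{Introduction}

Epistemic logic began as a theory of \emph{knowing that}~\cite{Hintikka}.
To treat an agent's abilities in the same spirit,
Wang~\cite{Wang15,Wang18} proposed a binary modality $\Kh(\psi,\varphi)$,
which holds when a single plan is guaranteed to take every $\psi$-state to
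a $\varphi$-state. Areces, Fervari, Saravia and
Vel\'azquez-Quesada~\cite{AFSV21} extended the idea to several agents, each
of whom may lack some plans and confuse others. Their main results are a
sound and strongly complete axiom system and the \NP-completeness of
satisfiability.

In~\cite{AFSV21}, completeness is proved with a canonical model. Five
auxiliary propositions about this model lead to a truth lemma in which
reasoning about derivations alternates with reasoning about plans. The
\NP\ bound then takes a recursively defined selection function on the
canonical model, a second induction showing that selection preserves
truth, and a model checking algorithm. The extended version~\cite{AFSV25}
also uses a canonical model and a selection argument. For Wang's original
semantics, an \NP\ bound was recently obtained in~\cite{ABCCDF26}, refining
\cite{ACCFS23}, by a translation into S5 that handles positive literals,
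negative literals and their combinations in turn.

This paper starts from a different question: when is an assignment of sets
to formulas the assignment of truth sets of some model? The answer is given
by three conditions that mention neither plans nor derivations. Read
through the universal modality, they are three axioms, and this gives
completeness. They compare sets only by inclusion, so they survive when we
keep just one counterexample to each inclusion that fails. This gives small
models.

Several ingredients come from earlier work. Giving each true knowing how
formula its own action, from all states of its precondition to all states
of its goal, is the construction of~\cite{AFSV21}. It goes back to Wang's
canonical model and is also used in~\cite{ABCCDF26}. Our states are those
of the usual canonical model for a universal modality~\cite{BRV}, written
as Boolean valuations. Keeping one witness per existential statement is the
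classical argument for S5~\cite{Ladner}, and our tables are a kind of
Hintikka structure. The simplification comes from isolating the three
conditions, after which a single induction serves for both theorems.

\paragraph{Our contributions.}
(i)~We characterize the truth sets of uncertainty-based models
(Lemma~\ref{lem:rep}).
(ii)~We deduce soundness and strong completeness
(Theorem~\ref{thm:complete}), as well as a quadratic bound on the number of
states and \NP-completeness (Theorem~\ref{thm:np}). The only outside facts
used are the compactness and the \NP-hardness of propositional logic.
(iii)~We correct the statement of the completeness theorem.
In~\cite{AFSV21} the valid formula $\Kh_i(\bot,\bot)$ is taken to be
derivable. It is so for one agent, and also for any number of agents if a
disjunction in the definition of the universal modality is changed to a
conjunction. Otherwise it has to be an axiom
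(Proposition~\ref{prop:cond}). Our proof covers all these cases.

\paragraph{Outline.}
Section~\ref{sec:logic} fixes the logic and its axioms.
Section~\ref{sec:tables} proves the lemma. Completeness follows in
Section~\ref{sec:axiom}, the extra axiom is examined in
Section~\ref{sec:compare}, and complexity is treated in
Section~\ref{sec:complexity}. Section~\ref{sec:final} concludes.

%----------------------------------------------------------------------
\section{A logic of knowing how}\label{sec:logic}

The language and the models are those of~\cite{AFSV21}.

\paragraph{Syntax and semantics.}
Fix a countable non-empty set $\Prop$ of propositional symbols, a countably
infinite set $\Act$ of actions, and a finite non-empty set $\Agt$ of
agents.

\begin{definition}[Language]
The language $\Lang$ is generated by
\[
  \varphi ::= p \mid \neg\varphi \mid \varphi\vee\varphi \mid
  \Kh_i(\varphi,\varphi) \qquad (p\in\Prop,\ i\in\Agt).
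\]
We put $\bot:=\neg(p_0\vee\neg p_0)$ for a fixed $p_0\in\Prop$, and use the
standard abbreviations $\wedge$ and $\to$. A formula $\Kh_i(\psi,\varphi)$
is called a \emph{$\Kh_i$-formula}, or a \emph{$\Kh$-formula} when the
agent does not matter.
\end{definition}

\begin{definition}[Uncertainty-based LTS]
An \ults\ is a tuple $\M=\langle W,R,S,V\rangle$, where $W\neq\emptyset$,
$R_a\subseteq W\times W$ for each $a\in\Act$, $V:W\to 2^{\Prop}$, and each
$S_i$ ($i\in\Agt$) is a non-empty family of non-empty, pairwise disjoint
subsets of $\Act^*$.
\end{definition}

The words in $\Act^*$ are \emph{plans}, and the members of $S_i$ are the
indistinguishability classes of the plans available to agent $i$.

\begin{definition}[Strong executability]
For a plan $\sigma=a_1\cdots a_n$, let $R_\sigma$ be the composition of
$R_{a_1},\dots,R_{a_n}$ in this order (the identity if $n=0$). The plan is
\emph{strongly executable} at $u$ if, for every $k<n$, every state in
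$R_{a_1\cdots a_k}(u)$ has an $R_{a_{k+1}}$-successor. For
$\pi\subseteq\Act^*$, let $R_\pi:=\bigcup_{\sigma\in\pi}R_\sigma$, and let
$\SE(\pi)$ be the set of states at which all plans in $\pi$ are strongly
executable. We say that $\pi$ \emph{leads from $X$ to $Y$} if
$X\subseteq\SE(\pi)$ and $R_\pi(X)\subseteq Y$.
\end{definition}

\begin{definition}[Truth sets]
In an \ults\ $\M$, put $\sem{p}:=\{w\mid p\in V(w)\}$,
$\sem{\neg\varphi}:=W\setminus\sem{\varphi}$,
$\sem{\varphi\vee\psi}:=\sem{\varphi}\cup\sem{\psi}$, and
\[
  \sem{\Kh_i(\psi,\varphi)}:=
  \begin{cases}
    W & \text{if some $\pi\in S_i$ leads from $\sem{\psi}$ to
               $\sem{\varphi}$,}\\
    \emptyset & \text{otherwise.}
  \end{cases}
\]
We write $\Gamma\models\varphi$ if, in every \ults, $\varphi$ is true at
each state where all formulas of $\Gamma$ are true.
\end{definition}

\paragraph{Axiomatization.}
As in~\cite{AFSV21}, let
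$\A\varphi:=\bigvee_{i\in\Agt}\Kh_i(\neg\varphi,\bot)$ and
$\E\varphi:=\neg\A\neg\varphi$. The system $\Sys$ is shown in
Table~\ref{tab:ax}. Its first block is the list of axioms and rules
of~\cite{AFSV21}. The last line is an instance of a scheme that is stated
there as a theorem; we return to it in Section~\ref{sec:compare}. We write
$\Gamma\vdash\varphi$ if $\Sys$ proves
$\gamma_1\to(\cdots\to(\gamma_n\to\varphi))$ for some $n\geq0$ and
$\gamma_1,\dots,\gamma_n\in\Gamma$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
\ax{TAUT}  & all propositional tautologies\\
\ax{DISTA} & $\A(\varphi\to\psi)\to(\A\varphi\to\A\psi)$\\
\ax{TA}    & $\A\varphi\to\varphi$\\
\ax{4KhA}  & $\Kh_i(\psi,\varphi)\to\A\Kh_i(\psi,\varphi)$\\
\ax{5KhA}  & $\neg\Kh_i(\psi,\varphi)\to\A\neg\Kh_i(\psi,\varphi)$\\
\ax{KhE}   & $(\E\alpha\wedge\Kh_i(\alpha,\beta))\to\E\beta$\\
\ax{KhA}   & $(\A(\psi\to\alpha)\wedge\Kh_i(\alpha,\beta)\wedge
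              \A(\beta\to\varphi))\to\Kh_i(\psi,\varphi)$\\
\ax{MP}    & from $\varphi$ and $\varphi\to\psi$ infer $\psi$\\
\ax{NECA}  & from $\varphi$ infer $\A\varphi$\\
\midrule
\ax{COND}  & $\Kh_i(\bot,\bot)$\\
\bottomrule
\end{tabular}
\caption{The axiom system $\Sys$.}\label{tab:ax}
\end{table}

%----------------------------------------------------------------------
\section{Table-based semantics}\label{sec:tables}

We now forget the plans of a model and record only where each formula
holds. Call $\Sigma\subseteq\Lang$ \emph{closed} if it is closed under
subformulas and contains $\Kh_i(\bot,\bot)$ for every $i\in\Agt$.

\begin{definition}[Table]
A \emph{table} for a closed set $\Sigma$ over a set $W\neq\emptyset$ is a
map $\tau:\Sigma\to2^W$ that sends negations to complements, disjunctions
to unions, and each $\Kh$-formula to $W$ or to $\emptyset$. A $\Kh$-formula
is \emph{marked} if it is sent to $W$.
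\end{definition}

Note that $\tau(\bot)=\emptyset$, and that the truth sets of any \ults\
form a table.

\begin{definition}[Coherence]
A table is \emph{coherent} if, for every agent $i$ and all
$\Kh_i(\alpha,\beta)$ and $\Kh_i(\psi,\varphi)$ in $\Sigma$:
\begin{itemize}\itemsep0pt
\item[(C1)] $\Kh_i(\bot,\bot)$ is marked;
\item[(C2)] if $\Kh_i(\alpha,\beta)$ is marked and
  $\tau(\beta)=\emptyset$, then $\tau(\alpha)=\emptyset$;
\item[(C3)] if $\Kh_i(\alpha,\beta)$ is marked,
  $\tau(\psi)\subseteq\tau(\alpha)$ and
  $\tau(\beta)\subseteq\tau(\varphi)$, then $\Kh_i(\psi,\varphi)$ is
  marked.
\end{itemize}
\end{definition}

\begin{lemma}[Representation]\label{lem:rep}
A table $\tau$ for $\Sigma$ over $W$ is coherent if and only if there is an
\ults\ with domain $W$ in which $\sem{\theta}=\tau(\theta)$ for all
$\theta\in\Sigma$.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ The family $S_i$ has a member, and any member leads from
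$\emptyset$ to $\emptyset$; this is (C1). Each member contains a plan, and
a plan that is strongly executable at a state has an outcome from that
state; this gives (C2). Leading from $X$ to $Y$ is preserved when $X$
shrinks and $Y$ grows; this gives (C3).

$(\Rightarrow)$ Since $\Sigma$ is countable, we can choose a different
action $a_\kappa$ for each marked formula $\kappa=\Kh_i(\alpha,\beta)$. Put
\[
  R_{a_\kappa}:=\tau(\alpha)\times\tau(\beta),\qquad
  S_i:=\bigl\{\{a_\kappa\}\bigm|\kappa\text{ is a marked
  $\Kh_i$-formula}\bigr\}.
\]
Give the other actions the empty relation, and let
$V(w):=\{p\in\Prop\cap\Sigma\mid w\in\tau(p)\}$. By (C1) each $S_i$ is
non-empty, so this is an \ults. By (C2) we have
$\SE(\{a_\kappa\})=\tau(\alpha)$, and every non-empty subset of
$\tau(\alpha)$ has image $\tau(\beta)$. Hence
\begin{equation}\label{eq:leads}
  \{a_\kappa\}\text{ leads from $X$ to $Y$}
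  \quad\text{iff}\quad
  X=\emptyset,\ \text{ or }\
  X\subseteq\tau(\alpha)\text{ and }\tau(\beta)\subseteq Y.
\end{equation}

We prove $\sem{\theta}=\tau(\theta)$ by induction on $\theta\in\Sigma$. The
atomic and Boolean cases hold by definition. For
$\theta=\Kh_i(\psi,\varphi)$, the induction hypothesis leaves us to show
that $\theta$ is marked iff some $\{a_\kappa\}\in S_i$ leads from
$\tau(\psi)$ to $\tau(\varphi)$. If $\theta$ is marked, then $\{a_\theta\}$
does so, by~\eqref{eq:leads}. Conversely, if $\{a_\kappa\}$ does so, then
by~\eqref{eq:leads} we can apply (C3) to $\kappa$ or, when
$\tau(\psi)=\emptyset$, to $\Kh_i(\bot,\bot)$. Either way $\theta$ is
marked.
\end{proof}

Plans play no further part in the proofs.

\subsection{Axiomatization}\label{sec:axiom}

A \emph{valuation} $v$ assigns arbitrary truth values to the propositional
symbols and to the $\Kh$-formulas, and is extended to $\Lang$ by the
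Boolean truth tables. We write $v\Vdash\chi$ if it makes $\chi$ true. A
tautology is a formula true under all valuations, and a \emph{theory} is a
set of formulas that contains the tautologies and is closed under modus
ponens. We use propositional compactness in the following form.
\begin{center}
(PC)\quad A theory $T$ contains $\chi$ iff every valuation satisfying $T$
satisfies $\chi$.
\end{center}
(If every such valuation satisfies $\chi$, compactness gives
$\gamma_1,\dots,\gamma_n\in T$ such that
$\gamma_1\to(\cdots\to(\gamma_n\to\chi))$ is a tautology, so $\chi\in T$.)

\begin{theorem}\label{thm:complete}
The system $\Sys$ is sound and strongly complete for the class of all
\ults s. That is, for every $\Gamma\cup\{\varphi\}\subseteq\Lang$, we have
$\Gamma\vdash\varphi$ iff $\Gamma\models\varphi$.
\end{theorem}

\begin{proof}
\emph{Soundness.} By Lemma~\ref{lem:rep}, the truth sets of an \ults\ form
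a coherent table for $\Lang$. For each $i$, the formula
$\Kh_i(\neg\chi,\bot)$ is marked iff $\sem{\neg\chi}=\emptyset$: use (C2)
from left to right, and (C1) with (C3) from right to left. So $\A\chi$ says
that $\chi$ holds at every state. Consequently \ax{COND}, \ax{KhE} and
\ax{KhA} express (C1), (C2) and (C3), while \ax{4KhA} and \ax{5KhA} express
that a $\Kh$-formula holds everywhere or nowhere. The remaining axioms and
rules are immediate.

\emph{Completeness.} Suppose $\Gamma\nvdash\varphi$. Applied to the theory
$\{\chi\mid\Gamma\vdash\chi\}$, (PC) gives a valuation $v$ that satisfies
$\Gamma$ and all theorems of $\Sys$, but not $\varphi$. By \ax{NECA} and
\ax{DISTA}, the set $T:=\{\chi\mid v\Vdash\A\chi\}$ is also a theory. Let
$W$ be the set of valuations satisfying $T$, and let
$\tau(\chi):=\{u\in W\mid u\Vdash\chi\}$. Then $v\in W$ by \ax{TA}, and
(PC) for $T$ reads
\begin{equation}\label{eq:A}
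  \tau(\chi)=W \quad\text{iff}\quad v\Vdash\A\chi .
\end{equation}
By \ax{4KhA}, \ax{5KhA} and~\eqref{eq:A}, a $\Kh$-formula is sent to $W$ if
$v$ satisfies it, and to $\emptyset$ otherwise. So $\tau$ is a table for
$\Lang$, and its marked formulas are the $\Kh$-formulas true under $v$.
Also by~\eqref{eq:A},
\[
  \tau(\alpha)\neq\emptyset\ \text{ iff }\ v\Vdash\E\alpha,
  \qquad\qquad
  \tau(\psi)\subseteq\tau(\alpha)\ \text{ iff }\ v\Vdash\A(\psi\to\alpha).
\]
Thus (C1), (C2) and (C3) say that $v$ satisfies \ax{COND}, \ax{KhE} and
\ax{KhA}, which it does. Lemma~\ref{lem:rep} now gives an \ults\ whose
truth sets are $\tau$. At its state $v$, all of $\Gamma$ is true and
$\varphi$ is false. Hence $\Gamma\not\models\varphi$.
\end{proof}

The completeness half never unfolds the abbreviation $\A$, and the
soundness half shows that its disjuncts are all equivalent. So the theorem
and its proof are unchanged if $\A\varphi$ is defined as
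$\bigwedge_{i\in\Agt}\Kh_i(\neg\varphi,\bot)$.

\subsection{Comparing the systems with and without \ax{COND}}
\label{sec:compare}

Let $\Sys^-$ be $\Sys$ without \ax{COND}. This is the system as printed
in~\cite{AFSV21}, where $\Kh_i(\bot,\varphi)$ is asserted, without a
derivation, to be a theorem and is then used in building the canonical
model. The next proposition settles when the assertion holds. It is not
needed for Theorems~\ref{thm:complete} and~\ref{thm:np}.\footnote{To our
recollection, the related deontic system of~\cite{ACCFS23d} takes an axiom
of the shape of \ax{COND} as primitive.}

\begin{proposition}\label{prop:cond}
\leavevmode
\begin{enumerate}\itemsep0pt
\item If there is one agent, or if $\A$ is defined by the conjunction, then
  $\Sys^-$ proves \ax{COND}. Hence $\Sys^-$ is sound and strongly complete.
\item If there are at least two agents and $\A$ is defined by the
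  disjunction, then $\Sys^-$ does not prove \ax{COND} for any agent. Hence
  $\Sys^-$ is incomplete.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \ax{NECA} we have $\A\neg\bot$, which under either hypothesis yields
$\Kh_i(\neg\neg\bot,\bot)$ for every $i$. By \ax{NECA} we also have
$\A(\bot\to\neg\neg\bot)$ and $\A(\bot\to\bot)$. So \ax{KhA} gives
$\Kh_i(\bot,\bot)$.

(2) Given $i$, fix an agent $j\neq i$. Let $t$ be the translation into
propositional logic that fixes propositional symbols, commutes with $\neg$
and $\vee$, and satisfies
\[
  t(\Kh_j(\psi,\varphi))=t(\psi)\to t(\varphi),\qquad
  t(\Kh_k(\psi,\varphi))=\bot\quad\text{for }k\neq j.
\]
Both $t(\A\varphi)$ and $t(\E\varphi)$ are equivalent to $t(\varphi)$, and
it follows that every axiom of $\Sys^-$ translates to a tautology. For
\ax{TAUT} this holds because $t$ acts as a substitution. Each of
\ax{DISTA}, \ax{TA}, \ax{4KhA} and \ax{5KhA} becomes an implication between
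equivalent formulas. For agent $j$, the axioms \ax{KhE} and \ax{KhA} become
modus ponens and the transitivity of implication, and for the other agents
their antecedents become false. The rules \ax{MP} and \ax{NECA} preserve
the property of translating to a tautology. But
$t(\Kh_i(\bot,\bot))=\bot$, so this valid formula is not provable.
\end{proof}

We have therefore proved the completeness theorem of~\cite{AFSV21} exactly
as printed in every case where it is true. In the remaining case, since
\ax{COND} is valid, $\Sys$ is the least complete extension of $\Sys^-$.

\subsection{Complexity}\label{sec:complexity}

For a formula $\varphi$, let $\Sigma_\varphi$ be the least closed set
containing it, and let $n:=|\Sigma_\varphi|$. This number is at most the
length of $\varphi$ plus $|\Agt|$ plus a constant. As usual, the hardness
claim below assumes that $\Prop$ is infinite.

\begin{theorem}\label{thm:np}
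Every satisfiable formula $\varphi$ is satisfiable in an \ults\ with at
most $n^2$ states. The satisfiability problem for $\Lang$ over \ults s is
\NP-complete.
\end{theorem}

\begin{proof}
Take an \ults\ in which $\sem{\varphi}\neq\emptyset$. Form a set $U$ by
picking one state from each non-empty difference
$\sem{\theta}\setminus\sem{\theta'}$ with
$\theta,\theta'\in\Sigma_\varphi$. Then $|U|\leq n^2$, and $U$ meets
$\sem{\varphi}=\sem{\varphi}\setminus\sem{\bot}$. The map
$\tau(\theta):=\sem{\theta}\cap U$ is a table for $\Sigma_\varphi$ over
$U$. It has the same marked formulas as the table of truth sets and, by the
choice of $U$,
\[
  \tau(\theta)\subseteq\tau(\theta')\quad\text{iff}\quad
  \sem{\theta}\subseteq\sem{\theta'}
  \qquad(\theta,\theta'\in\Sigma_\varphi).
\]
Coherence depends only on the marked formulas and on these inclusions,
since being empty means being included in $\tau(\bot)$. The table of truth
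sets is coherent by Lemma~\ref{lem:rep}, so $\tau$ is coherent too. By the
other direction of the lemma, $\varphi$ has a model with domain $U$.

It follows that $\varphi$ is satisfiable iff there is a coherent table for
$\Sigma_\varphi$, over at most $n^2$ points, with
$\tau(\varphi)\neq\emptyset$. Such a table has at most $n^3$ bits, and its
defining conditions can be checked in polynomial time. So the problem is in
\NP. It is \NP-hard because, on formulas without $\Kh$, it is propositional
satisfiability.
\end{proof}

%----------------------------------------------------------------------
\section{Final Remarks}\label{sec:final}

Conditions (C1)--(C3) contain everything that the language can express
about the plans of an \ults. Lemma~\ref{lem:rep} establishes this without
reference to the axiom system. Completeness then amounts to reading the
axioms as these conditions, and the \NP\ bound amounts to deleting points
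from a table. In particular, the bound no longer depends on the
completeness theorem, on a selection function, or on model checking. As
in~\cite{AFSV21}, the models we build use only singleton classes of
one-step plans, so both theorems also hold for that subclass.

\paragraph{Future work.}
The proof suggests a way to study other notions of executability, and
restrictions on indistinguishability: first determine which tables they
realize. One may then ask which of these variants have coherence conditions
that depend only on marks and inclusions, as the small model argument of
Section~\ref{sec:complexity} requires. Dynamic operators that name
individual plans would need tables that record more than truth sets.

\end{document}
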